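# A short proof of the Ambrosetti–Malchiodi–Ni conjecture in planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Xu and Yang proved that the Neumann problem for $\epsilon^2\Delta u-Vu+u^p=0$ in a planar domain has solutions concentrating along any non-degenerate weighted geodesic that meets the boundary orthogonally, provided $\epsilon$ satisfies a gap condition. We give a short self-contained proof under the same hypotheses. It applies the contraction principle once, in $H^1$, starting from the uncorrected one-dimensional profile.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, let $p>1$, and let $V$ be smooth and positive on $\bar\Omega$. We consider
$$\epsilon^2\Delta u-Vu+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$

Let $\Gamma\subset\bar\Omega$ be a smooth simple arc that meets $\partial\Omega$ exactly at its two endpoints, and does so orthogonally. After rescaling, $\Gamma$ has length $1$. Let $\gamma$ be its arclength parametrization, extended slightly beyond $[0,1]$, and let $n$ be its unit normal.

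Near the endpoints, $\partial\Omega$ consists of the points $\gamma(\varphi_i(t))+t\,n(\varphi_i(t))$, where $\varphi_i(0)=i$ and $\varphi_i'(0)=0$ for $i=0,1$. The modified Fermi coordinates of [WXY],
$$y=\gamma(\Theta)+t\,n(\Theta),\qquad \Theta=(1-\theta)\varphi_0(t)+\theta\varphi_1(t),\qquad |t|\le\delta_0,\quad 0\le\theta\le1,$$
parametrize a neighbourhood $N$ of $\Gamma$ in $\bar\Omega$. Write $V_0(\theta)=V(\gamma(\theta))$.

Put $\sigma=\frac{p+1}{p-1}-\frac12$, and let $\mathcal J(f)$ be the integral of $V^\sigma$ along the curve $t=f(\theta)$. As in [WXY], $\Gamma$ is *stationary* if $\mathcal J'(0)=0$. It is *non-degenerate* if the bilinear form $\mathcal J''(0)$ has trivial kernel on $H^1(0,1)$.

Let $w$ be the positive, even, decaying solution of $w''-w+w^p=0$ on $\mathbb R$, and set
$$\lambda_0=\tfrac14(p-1)(p+3),\qquad \ell=\int_\Gamma V^{1/2},\qquad \lambda_*=\frac{\lambda_0\ell^2}{\pi^2},\qquad U_\epsilon=V_0^{\frac1{p-1}}\,w\Big(V_0^{1/2}\,\frac t\epsilon\Big).$$

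**Theorem** ([WXY, Theorem 1.1]). *Let $\Gamma$ be stationary and non-degenerate. For every $c>0$ there are $\epsilon_0,c_0,C>0$ with the following property. If $0<\epsilon<\epsilon_0$ and*
$$|\epsilon^2j^2-\lambda_*|\ge c\,\epsilon\qquad\text{for all }j\in\mathbb N, \tag{2}$$
*then (1) has a solution $u_\epsilon$ such that*
$$|u_\epsilon-U_\epsilon|\le C\sqrt{\epsilon|\log\epsilon|}\ \text{ in }N,\qquad u_\epsilon(y)\le Ce^{-c_0\operatorname{dist}(y,\Gamma)/\epsilon}\ \text{ in }\Omega. \tag{3}$$
*In particular, $u_\epsilon=U_\epsilon\,(1+o(1))$ uniformly in the neighbourhood $V_0^{1/2}|t|\le\frac14\epsilon|\log\epsilon|$ of $\Gamma$.*

**Remark.** This makes precise two points in the statement in [WXY]. First, the decay estimate is printed there without the constant $C$. The constant is needed, because $U_\epsilon$ may exceed $1$ on $\Gamma$.

Second, the neighbourhood on which $u_\epsilon/U_\epsilon\to1$ is not specified there, and the proof estimates the remainder additively, as in (3). In general this neighbourhood must shrink with $\epsilon$. Suppose it were fixed, and put $P=V_0^{1/2}t$. At its interior points $y$ with $t>0$, we would have $u_\epsilon(y+\epsilon y')/u_\epsilon(y)\to e^{-\nabla P(y)\cdot y'}$. Passing to the limit in (1) gives $V=|\nabla P|^2=V_0+O(t^2)$. Hence $\partial_nV=0$ on $\Gamma$, and stationarity forces $\Gamma$ to be straight.

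### 1.2. Previous work

Ambrosetti, Malchiodi and Ni [AMN] treated radial problems and conjectured the general result. Del Pino, Kowalczyk and Wei [dPKW] proved the version for closed curves in $\mathbb R^2$ by an infinite-dimensional Lyapunov–Schmidt reduction. Closed submanifolds in higher dimensions are treated in [WWY, MSY]. For arcs that reach the boundary, J. Wei and Yang [WY] settled the case $V\equiv1$, and S. Wei, Xu and Yang [WXY] proved the theorem above. Clustered layers were constructed in [SWY]. Recent work on related problems [DWY1, DWY2] still follows the scheme of [dPKW].

I know of no proof of the theorem simpler than the one in [WXY]. That proof builds five successive approximate solutions, including two boundary correctors. It then glues an inner problem to an outer one, and solves a projected problem using linear theory from [WY]. Finally it derives and solves a coupled nonlocal system of ODEs with rapidly oscillating coefficients.

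### 1.3. What is new

The new contribution is the proof, which needs no correctors, no gluing and no reduced system. It rests on three observations.

1. Divide $u$ by $V^{1/(p-1)}$ and use weighted area as the normal coordinate. Then stationarity removes the interior error of order $\epsilon$, and the second variation of $\mathcal J$ can be read off from the energy.
2. Measure the two families of small modes by the absolute values of their own quadratic forms. In this norm the Hessian is uniformly invertible. The error of the bare profile, including its boundary error, is $O(\epsilon\sqrt{|\log\epsilon|})$.
3. Three frequencies close to $\pm\sqrt{\lambda_0}$ cannot add up to zero. As a result, the Hessian is almost constant on a ball of the much larger radius $\epsilon^{3/4}$.

Several ingredients are borrowed ideas. The splitting into translation modes, resonant modes and a coercive remainder, and the use of frequency cut-offs, come from [MaMo, MM, dPKW]. Moving the layer by a diffeomorphism is familiar from the Allen–Cahn equation [PR, P]. Norms as in item 2 are standard for indefinite functionals [R]. Item 3 is the non-resonance that underlies normal form arguments [S].

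No result of these papers is used. We need only Sobolev inequalities, Sturm–Liouville theory, standard regularity for the Neumann problem, and the maximum principle.

Throughout, $\epsilon$ is small and satisfies (2), constants are independent of $\epsilon$, and
$$\Lambda=|\log\epsilon|^{1/2}.$$

## 2. The energy

### 2.1. Coordinates

Put
$$\alpha=V^{\frac1{p-1}},\qquad b=d\log\alpha,\qquad G(v)=\frac{v^2}2-\frac{v_+^{p+1}}{p+1},\qquad dA=\epsilon^{-2}V^{\sigma+\frac12}\,dy.$$
Let $g=V\,dy^2$, so that $|dv|_g^2=|\nabla v|^2/V$. For $u=\alpha v$ we have
$$\epsilon^{-2}\int_\Omega\Big(\frac{\epsilon^2}2|\nabla u|^2+\frac V2u^2-\frac{u_+^{p+1}}{p+1}\Big)dy
=\int_\Omega\Big(\frac12|\epsilon\,dv+\epsilon vb|_g^2+G(v)\Big)dA=:E(v).$$
The functional $E$ is $C^2$ on $H^1(\Omega)$, because $H^1(\Omega)\subset L^q(\Omega)$ for every $q<\infty$. The Neumann condition for $u$ is its natural boundary condition.

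On $N$ introduce the coordinates
$$s=\int_0^\theta V_0^{1/2}\in[0,\ell],\qquad \tau=V_0(\theta)^{-\sigma}\int_0^tV^{\sigma+\frac12}\,\Big|\det\frac{\partial y}{\partial(t,\theta)}\Big|\,dt=V_0^{1/2}\,t+O(t^2).$$
With $m(s)=V_0^{\sigma-1/2}$, they satisfy
$$V^{\sigma+\frac12}\,dy=m(s)\,d\tau\,ds. \tag{4}$$
Along $\Gamma$ we have $\nabla\tau=V^{1/2}n$ and $\nabla s=V^{1/2}\gamma'$, so $d\tau$ and $ds$ are $g$-orthonormal there.

By (4) and the coarea formula, the integral of $V^\sigma$ along the curve $\tau=f(s)$ equals
$$\int_0^\ell m\sqrt{H(f,f',s)}\,ds,\qquad H(\tau,q,s)=|d\tau-q\,ds|_g^2=g^{\tau\tau}-2q\,g^{\tau s}+q^2g^{ss}.$$
Stationarity therefore says that $\partial_\tau g^{\tau\tau}(0,s)=0$. Hence, for smooth functions $a_i(s)$ that we never need to compute,
$$g^{\tau\tau}=1+a_0\tau^2+O(\tau^3),\qquad g^{\tau s}=a_1\tau+O(\tau^2),\qquad g^{ss}=1+a_2\tau+O(\tau^2). \tag{5}$$
The second variation is the symmetric form
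$$J(h,h)=\int_0^\ell m\,(h'^2-2a_1hh'+a_0h^2)\,ds .$$
Since $\Gamma$ is stationary, $J$ is obtained from $\mathcal J''(0)$ by the linearized change of variables $h(s)=V_0^{1/2}f(\theta)$. So $J$ has trivial kernel on $H^1(0,\ell)$.

### 2.2. The profile

The operator $-\partial_x^2+1-pw^{p-1}$ on $\mathbb R$ has the positive eigenfunction $w^{(p+1)/2}$, with eigenvalue $-\lambda_0$. It also has the eigenfunction $w'$, with eigenvalue $0$ and exactly one zero. By Sturm's theorem these are its two lowest eigenvalues. Thus
$$\int_{\mathbb R}\big(v'^2+v^2-pw^{p-1}v^2\big)\ge0\qquad\text{if }v\perp w^{\frac{p+1}2}, \tag{6}$$
with equality only for multiples of $w'$. Recall also that $e^{|x|}w(x)$ tends to a positive limit as $|x|\to\infty$.

Let $\delta>0$ be so small that the coordinates cover $|\tau|\le3\delta$. It will be fixed in Lemma 3. Put
$$T=\{|\tau|<\delta\},\qquad x=\tau/\epsilon,\qquad z=s/\epsilon\in[0,L],\qquad L=\ell/\epsilon .$$
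Then $dA=m\,dx\,dz$ on $T$. Integrals in $x$ run over $|x|<\delta/\epsilon$. A prime on a function of $s$ always means $d/ds$, even inside an integral in $z$.

Fix an even cut-off $0\le\zeta_0\le1$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Let $\zeta(\tau)=\zeta_0(\tau/\delta)$ and define
$$W=\zeta(2\epsilon x)\,w(x),\qquad Z=c_\epsilon\, w^{\frac{p-1}2}\,W,$$
where $c_\epsilon>0$ is chosen so that $\int Z^2dx=1$. Both functions are even in $x$, and we extend them by zero outside $T$. They and their $x$-derivatives are $O(e^{-|x|})$. Moreover,
$$-W_{xx}+G'(W)=O(\epsilon^2e^{-|x|/2}),\qquad -Z_{xx}+G''(W)Z+\lambda_0Z=O(\epsilon^2e^{-|x|/2}), \tag{7}$$
because the left sides are $O(e^{-|x|})$ and vanish for $|x|\le\delta/(2\epsilon)$.

For $v\in H^1(\Omega)$ write
$$[v]^2=v^2+\epsilon^2|dv|_g^2,\qquad \|v\|^2=\int_\Omega[v]^2\,dA .$$
On $T$, the quantity $[v]^2$ is comparable to $v^2+v_x^2+v_z^2$. The Sobolev inequalities on $\Omega/\epsilon$ and on $(0,L)$ hold uniformly in $\epsilon$, and give
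$$\|v\|_{L^q(dA)}\le C_q\|v\|\quad(2\le q<\infty),\qquad \sup_z\int v(x,z)^2\,dx\le C\|v\|^2. \tag{8}$$

### 2.3. Moving the layer

For a small smooth function $f(s)$, let $\Phi_f(\tau,s)=(\tau+\zeta(\tau)f(s),\,s)$. Extended by the identity, this is a diffeomorphism of $\bar\Omega$. We look for a critical point of
$$\mathcal E(f,\phi)=E\big(v\circ\Phi_f^{-1}\big),\qquad v=W+\phi .$$
Changing variables and using (4),
$$\mathcal E(f,\phi)=\int_\Omega\Big(\frac12Q(v)+(1+\zeta'f)\,G(v)\Big)dA. \tag{9}$$
Here $Q$ is a quadratic form in $(v,\epsilon\,dv)$ whose coefficients are smooth functions of $(y,\epsilon,f(s),f'(s))$. They do not depend on $f$ outside $\{|\tau|<2\delta\}$.

We write $Q(\cdot,\cdot)$ for the associated bilinear form, and $\dot Q,\ddot Q$ for the derivatives of $Q$ with respect to $f$ in a direction $h$. With $\bar h=|h|+|h'|$, and for $f$ small in $C^1$,
$$|\dot Q(v)|\le C\bar h\,[v]^2,\qquad |\ddot Q(v)|\le C\bar h^2\,[v]^2 . \tag{10}$$

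On $T$ we have $\zeta'=0$ and
$$Q(v)=\big|v_x\,d\tau+(v_z-f'v_x)\,ds+\epsilon vb\big|_g^2,$$
where $g$ and $b$ are evaluated at $(\tau_f,s)$, with $\tau_f=\epsilon x+f$. Write $b=b_1d\tau+b_2ds$ along $\Gamma$, and put $\rho=\epsilon+|\tau_f|+|f'|$. Taylor's formula in $(\epsilon,\tau_f,f')$ and (5) give, on $T$,
$$Q(v)=v_x^2+v_z^2+2(a_1\tau_f-f')v_xv_z+a_2\tau_fv_z^2+2\epsilon v(b_1v_x+b_2v_z)+O(\rho^2[v]^2), \tag{11}$$
$$\dot Q(v)=2(a_1h-h')v_xv_z+a_2hv_z^2+O(\rho\,\bar h\,[v]^2). \tag{12}$$
The remainders are quadratic forms, so these formulas can be polarized. Since $W_z=0$, we also have the exact formula
$$Q(W)=H(\tau_f,f',s)\,W_x^2+2\epsilon\,\langle d\tau-f'ds,\,b\rangle_g\,WW_x+\epsilon^2|b|_g^2\,W^2. \tag{13}$$

## 3. The norm

### 3.1. Translation modes

The form $J$ has smooth eigenfunctions $\beta_j$ that form an orthonormal basis of $L^2(m\,ds)$. Its eigenvalues $\mu_j$ tend to $+\infty$, and none is zero, by non-degeneracy. We take $f$ in the finite-dimensional space
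$$S=\operatorname{span}\{\beta_j:|\mu_j|\le\epsilon^{-2}\},\qquad \Big\|\sum h_j\beta_j\Big\|_S^2=\epsilon^{-1}\sum|\mu_j|\,h_j^2 .$$
We take $\phi$ in
$$X=\{\phi\in H^1(\Omega):\ \eta_\phi\perp S\text{ in }L^2(m\,ds)\},\qquad \eta_\phi(s)=\int\phi\,W_x\,dx .$$

**Lemma 1.** *For $h\in S$ and $\phi\in X$,*
$$\epsilon^{-1/2}\|h\|_\infty+\|\bar h\|_\infty+\|\bar h\|_{L^2(dz)}\le C\|h\|_S, \tag{14}$$
$$\int_0^L m\,\eta_\phi^2\,dz\le C\int_T\phi_z^2\,dA, \tag{15}$$
$$\Big|\int_T(a_1h-h')\,W_x\phi_z\,dA\Big|\le C\epsilon\,\|h\|_S\|\phi\|. \tag{16}$$
*For $\epsilon\le\delta$, the constant in (15) does not depend on $\delta$.*

*Proof.* In this proof, $L^2$ and $H^1$ norms are taken on $(0,\ell)$. For large $C$, the quantity $J(h,h)+C\int mh^2ds$ is comparable to $\|h\|_{H^1}^2$. Since no $\mu_j$ vanishes, it follows that
$$\sum|\mu_j|h_j^2\asymp\|h\|_{H^1}^2\qquad\text{for all }h=\sum h_j\beta_j\in H^1. \tag{17}$$

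For $h\in S$ this gives $\|h\|_{H^1}\le C\epsilon^{1/2}\|h\|_S$, which bounds the first and third terms in (14). The differential equation of the $\beta_j$ gives
$$\|h''\|_2\le\Big\|\sum\mu_jh_j\beta_j\Big\|_2+C\|h\|_{H^1}\le C\epsilon^{-1}\|h\|_{H^1}.$$
Hence $\|h'\|_\infty^2\le C\|h'\|_2\|h'\|_{H^1}\le C\|h\|_S^2$, and (14) follows.

The function $\eta=\eta_\phi$ contains only modes with $|\mu_j|>\epsilon^{-2}$. By (17), $\|\eta\|_2\le C\epsilon\|\eta\|_{H^1}$, and so $\|\eta\|_2\le C\|\epsilon\eta'\|_2$. Since $\epsilon\eta'=\int\phi_zW_x\,dx$, this proves (15).

Finally, $J(h,\eta)=0$. So the integral in (16) equals
$$\int_0^\ell m\,(a_1h-h')\,\eta'\,ds=\int_0^\ell m\,(a_0h-a_1h')\,\eta\,ds=O\Big(\epsilon\int_0^L\bar h\,|\eta|\,dz\Big),$$
and (16) follows from (14). ∎

### 3.2. Resonant modes

Expand $e\in K:=H^1(0,L)$ in the $L^2$-normalized functions $\cos\xi_jz$, where $\xi_j=j\pi/L$ and $j\ge0$. Call the coefficients $e_j$, and define
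$$\|e\|_K^2=\sum_j|\xi_j^2-\lambda_0|\,e_j^2 .$$
The gap condition (2) says that
$$|\xi_j^2-\lambda_0|\ge c\,\pi^2\ell^{-2}\,\epsilon .$$
It is used only through the next lemma.

**Lemma 2.** *For $e,k\in K$,*
$$\|e\|_{H^1(0,L)}\le C\epsilon^{-1/2}\|e\|_K,\qquad \|e\|_\infty\le C\Lambda\|e\|_K, \tag{18}$$
$$\Big|\int_0^Lm^{-1/2}\,e\,k^2\,dz\Big|\le C\Lambda\,\epsilon^{-1/2}\,\|e\|_K\|k\|_K^2. \tag{19}$$

*Proof.* The gap condition gives $1+\xi_j^2\le C\epsilon^{-1}|\xi_j^2-\lambda_0|$, which is the first bound. For the second, put $j_*=\sqrt{\lambda_*}/\epsilon$. By Cauchy–Schwarz,
$$\|e\|_\infty^2\le\|e\|_K^2\,\frac2L\sum_j\frac1{|\xi_j^2-\lambda_0|}=\frac{2}{\pi^2}\|e\|_K^2\sum_j\frac{L}{|j-j_*|\,(j+j_*)} .$$
In the last sum, the terms with $|j-j_*|<1$ contribute $O(1)$, by the gap condition. The other terms with $j\le2j_*$ contribute $O(\log j_*)$, and the rest contribute $O(1)$. This proves (18).

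For (19), let $\|e\|_K=\|k\|_K=1$. Split each of the three factors into its *near part*, made of the modes with $|\xi_j-\sqrt{\lambda_0}|\le\frac14\sqrt{\lambda_0}$, and its remaining *far part*. Each part has $K$-norm at most $1$, and a far part has $L^2$ norm at most $C$. If a product contains a far part, estimate its other two factors in $L^2$ and $L^\infty$ by (18). This gives $C\Lambda\epsilon^{-1/2}$.

There remains the product $F$ of the three near parts. It is a combination of functions $\cos\xi_jz$ with
$$\xi_j\ge\big(\tfrac34+\tfrac34-\tfrac54\big)\sqrt{\lambda_0}=\tfrac14\sqrt{\lambda_0}.$$
So its primitive $F_1(z)=\int_0^zF$ vanishes at $0$ and at $L$, and $\|F_1\|_2\le C\|F\|_2\le C\Lambda^2\epsilon^{-1/2}$. Since $m=m(\epsilon z)$, integration by parts gives
$$\Big|\int_0^L m^{-1/2}F\,dz\Big|\le C\epsilon L^{1/2}\|F_1\|_2\le C\Lambda^2\le C\Lambda\epsilon^{-1/2}. \qquad∎$$

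### 3.3. The remaining modes

For $e\in K$ put $\hat e=m^{-1/2}e(z)Z(x)$. Then $\hat e\in X$, because $ZW_x$ is odd. Every $\phi\in X$ can be written uniquely as
$$\phi=\hat e+\psi,\qquad e=m^{1/2}\!\int\phi Z\,dx,\qquad \psi\in Y:=\Big\{\psi\in X:\int\psi Z\,dx=0\text{ for all }z\Big\}.$$

**Lemma 3.** *If $\delta$ is small enough, there is $c_1>0$ such that $E''(W)[\psi,\psi]\ge c_1\|\psi\|^2$ for all small $\epsilon$ and all $\psi\in Y$.*

*Proof.* By (15), there is $\vartheta>0$, independent of $\delta$, such that $\frac12\int_T\psi_z^2\,dA\ge\vartheta\int m\,\eta_\psi^2\,dz$.

As functions of $x$, $W$ and $Z$ depend on $\epsilon$ and $\delta$ only through $R=\delta/\epsilon$. We claim that there is $c_2>0$ such that, for large $R$ and all $v\in H^1(-R,R)$ with $\int vZ=0$,
$$\int_{-R}^R\big(v'^2+G''(W)v^2\big)+\vartheta\Big(\int_{-R}^R vW_x\Big)^2\ge c_2\int_{-R}^R(v'^2+v^2).$$
Otherwise there are $R_n\to\infty$ and admissible $v_n$ of norm $1$ for which the left side has upper limit at most $0$. A subsequence converges weakly in $H^1_{\rm loc}$ to some $v$ with $\|v\|_{H^1(\mathbb R)}\le1$. Since $W$, $W_x$ and $Z$ decay uniformly, $v\perp w^{(p+1)/2}$ and
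$$1-p\int w^{p-1}v^2+\vartheta\Big(\int vw'\Big)^2\le0 .$$
In particular $v\ne0$. By (6), $v$ is a multiple of $w'$ and $\int vw'=0$. This contradiction proves the claim.

Apply the claim to $\psi(\cdot,z)$ and integrate against $m\,dz$:
$$\int_T\big(\psi_x^2+\psi_z^2+G''(W)\psi^2\big)dA\ge\int_T\Big(\tfrac12\psi_z^2+c_2(\psi_x^2+\psi^2)\Big)dA .$$
By (11) with $f=0$, the integrand of $E''(W)[\psi,\psi]$ on $T$ differs from the one on the left by $O((\delta+\epsilon)[\psi]^2)$. This is absorbed when $\delta$ is small. Outside $T$, the integrand is $|\epsilon\,d\psi+\epsilon\psi b|_g^2+\psi^2\ge\frac12[\psi]^2$. ∎

Fix such a $\delta$. We make $\mathcal H=S\times X$ a Hilbert space with the norm
$$\|(f,\hat e+\psi)\|_*^2=\|f\|_S^2+\|e\|_K^2+\|\psi\|^2 .$$
For $h\in S$, $k\in K$ and $\omega\in Y$, define the quadratic form
$$B(h,\hat k+\omega)=\|w'\|_{L^2(\mathbb R)}^2\,\epsilon^{-1}J(h,h)+\int_0^L(k_z^2-\lambda_0k^2)\,dz+E''(W)[\omega,\omega].$$
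As an operator on $\mathcal H$, $B$ is block diagonal. The first two blocks are diagonal, with entries $\pm\|w'\|_{L^2}^2$ and $\pm1$. The third block is coercive by Lemma 3. Therefore
$$\|B^{-1}\|\le C. \tag{20}$$

## 4. The main estimate

**Proposition 4.** *Regard $\mathcal E$ as a $C^2$ function on the ball of radius $r=\epsilon^{3/4}$ in $\mathcal H$, and measure its derivatives using $\|\cdot\|_*$. Then:*

*(a) $\|\mathcal E'(0)\|\le C\epsilon\Lambda$;*

*(b) $\|\mathcal E''(f,\phi)-B\|\to0$ as $\epsilon\to0$, uniformly on the ball.*

*Proof.* Let $(h,\chi)$ be a unit vector, with $\chi=\hat k+\omega$. Let $(f,\phi)$ lie in the ball, with $\phi=\hat e+\psi$. Lemmas 1 and 2 give the following bounds, up to constant factors.

| Direction | Bound | Base point | Bound |
|---|---|---|---|
| $\Vert h\Vert_\infty$ | $\epsilon^{1/2}$ | $\Vert f\Vert_\infty$ | $\epsilon^{5/4}$ |
| $\Vert\bar h\Vert_\infty,\ \Vert\bar h\Vert_{L^2(dz)},\ \Vert\omega\Vert$ | $1$ | $\Vert f'\Vert_\infty,\ \Vert\psi\Vert$ | $r$ |
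| $\Vert k\Vert_{H^1},\ \Vert\hat k\Vert,\ \Vert\chi\Vert$ | $\epsilon^{-1/2}$ | $\Vert e\Vert_{H^1},\ \Vert\hat e\Vert,\ \Vert\phi\Vert$ | $\epsilon^{1/4}$ |
| $\Vert k\Vert_\infty$ | $\Lambda$ | $\rho$ | $r(1+\lvert x\rvert)$ |

In particular, $\Phi_f$ is a diffeomorphism. Below, powers of $|x|$ are always absorbed by the exponential decay of $W$ or $Z$. Integrals with no indicated measure are taken with respect to $dA$.

**Part (a).** At $(f,\phi)=0$, formula (9) gives
$$\mathcal E'(0)(h,\chi)=\frac12\int\dot Q(W)+\int\big(Q(W,\chi)+G'(W)\chi\big).$$
By (13) and (5), $\dot Q(W)$ is a combination of the odd functions $xW_x^2$ and $WW_x$, with coefficients independent of $x$, plus $O(\epsilon^2\bar h\,e^{-|x|})$. So the first integral is $O(\epsilon^2L^{1/2})=O(\epsilon^{3/2})$.

By (11), the second integrand is
$$\big(W_x\chi_x+G'(W)\chi\big)+\epsilon b_1(W\chi)_x+\epsilon\,(a_1xW_x+b_2W)\,\chi_z+O\big(\epsilon^2e^{-|x|/2}[\chi]\big).$$
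Integrate the first term by parts in $x$ and use (7). The second term integrates to zero. Integrate the third by parts in $z$, noting that $\partial_z(ma_1)$ and $\partial_z(mb_2)$ are $O(\epsilon)$.

All the interior terms are then $O(\epsilon^{3/2}\|\chi\|)=O(\epsilon)$. By (8), the boundary terms at $z=0$ and $z=L$ are at most $C\epsilon(\|k\|_\infty+\|\omega\|)\le C\epsilon\Lambda$. This proves (a).

**Part (b).** Both forms are symmetric, so it suffices to compare their values on the diagonal. With $v=W+\phi$, the second derivative of (9) in the direction $(h,\chi)$ is $I_1+2I_2+I_3-I_4$, where
$$I_1=\frac12\int\ddot Q(v),\qquad I_2=\int\big(\dot Q(v,\chi)+\zeta'h\,G'(v)\chi\big),$$
$$I_3=\int\big(Q(\chi)+(1+\zeta'f)\,G''(W)\chi^2\big),\qquad I_4=\int(1+\zeta'f)\,D\chi^2,$$
and $D=p(W+\phi)_+^{p-1}-pW^{p-1}$.

*Step 1: $I_1$ gives the first term of $B$.* By (10), replacing $v$ with $W$ changes $I_1$ by at most
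$$C\int\bar h^2\big([W][\phi]+[\phi]^2\big)\le C\|\phi\|=o(1).$$
By (13) and (5),
$$\tfrac12\ddot Q(W)=(h'^2-2a_1hh'+a_0h^2)\,W_x^2+O\big(r\,\bar h^2e^{-|x|}\big).$$
Hence $I_1=\|w'\|_{L^2}^2\,\epsilon^{-1}J(h,h)+o(1)$.

*Step 2: $I_2=O(\epsilon^{1/4})$.* Where $\zeta'\ne0$ we have $v=\psi$ and $\chi=\omega$. So the term containing $G'$ is $O(r)$, by (8). Split the other term as
$$\dot Q(v,\chi)=\dot Q(W,\chi)+\dot Q(\psi,\chi)+\dot Q(\hat e,\omega)+\dot Q(\hat e,\hat k).$$

- By (12) and (16), the first term contributes $O((\epsilon+r)\|\chi\|)$.
- By (10), the next two contribute $O(\|\psi\|\|\chi\|+\|\hat e\|\|\omega\|)$.
- In the last one, the first term of (12) is a function of $z$ times the odd function $ZZ_x$, so it integrates to zero. The rest contributes $O\big((\|h\|_\infty+r)\|e\|_{H^1}\|k\|_{H^1}\big)$.

By the table, each of these is $O(\epsilon^{1/4})$.

*Step 3: $I_3$ gives the other two terms of $B$.* Regard $I_3$ as a bilinear form in $\chi$. Its coefficients are smooth in $(f,f')$, so
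$$I_3(\omega,\omega)=E''(W)[\omega,\omega]+O(r).$$
Next, (11) gives
$$I_3(\hat k,\omega)=\int_T\big(\hat k_x\omega_x+G''(W)\hat k\omega+\hat k_z\omega_z\big)+O(r\|k\|_{H^1}).$$
The integral here is $O(\epsilon^2\|k\|_{H^1})$, by (7) and the identities $\int Z\omega\,dx=\int Z\omega_z\,dx=0$. So $I_3(\hat k,\omega)=O(\epsilon^{1/4})$.

For $I_3(\hat k,\hat k)$, put $\tilde k=m^{-1/2}k$ and integrate (11) in $x$. Using (7), $\int ZZ_x\,dx=\int xZ^2dx=0$ and $\int2xZZ_x\,dx=-1$, we get
$$I_3(\hat k,\hat k)=\int_0^Lm\Big(\tilde k_z^2-\lambda_0\tilde k^2+\epsilon(2b_2-a_1)\tilde k\tilde k_z\Big)dz+O\big((\|f\|_\infty+r^2)\|k\|_{H^1}^2\big).$$
Since $m^{1/2}\tilde k_z=k_z-\epsilon\frac{m'}{2m}k$, this equals
$$\int_0^L(k_z^2-\lambda_0k^2)\,dz+\epsilon\int_0^La_3\,kk_z\,dz+O(\epsilon^{1/4}),\qquad a_3(s)=2b_2-a_1-\frac{m'}m .$$
Integration by parts shows that the middle term is $O(\epsilon\|k\|_\infty^2)=O(\epsilon\Lambda^2)$.

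*Step 4: $I_4=o(1)$.* For every $p>1$ we have
$$|D|\le C\big(|\phi|+|\phi|^{p-1}\big),\qquad W|D|\le C\big(|\phi|+|\phi|^p\big),$$
$$\big|W^2D-p(p-1)W^p\phi\big|\le C\big(\phi^2+|\phi|^{p+1}\big).$$
Where $|\phi|<W/2$, these follow from Taylor's formula. Elsewhere, bound each term using $W\le2|\phi|$.

Since $Z\le CW$, we have $|\hat k|\le C\Lambda W$. The first two inequalities, Hölder's inequality and (8) give
$$\int|D|\,\omega^2\le C\big(\|\phi\|+\|\phi\|^{p-1}\big)=o(1),\qquad \int|D\,\hat k\,\omega|\le C\Lambda\|\phi\|=o(1).$$
On the support of $\hat k$ we have $\zeta'=0$, and the third inequality gives
$$\int D\,\hat k^2=p(p-1)\,c_\epsilon^2\iint w^{p-1}W^p\,k^2\,(\hat e+\psi)\,dx\,dz+O(\Lambda^2\|\phi\|^2).$$
The part containing $\psi$ is at most $C\|k\|_\infty\|k\|_{L^2}\|\psi\|\le C\Lambda\epsilon^{1/4}$. The part containing $\hat e$ is a bounded multiple of $\int m^{-1/2}ek^2\,dz$. By (19), it too is at most $C\Lambda\epsilon^{-1/2}r=C\Lambda\epsilon^{1/4}$. This proves (b). ∎

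## 5. Proof of the theorem

### Step 1. A critical point in $\mathcal H$

By (20) and Proposition 4(b), the map
$$(f,\phi)\mapsto(f,\phi)-B^{-1}\mathcal E'(f,\phi)$$
has Lipschitz constant at most $\frac12$ on the closed ball of radius $r$. By Proposition 4(a), it moves the origin by at most $C\epsilon\Lambda\le r/2$. So it has a fixed point $(f,\phi)$, with $\phi=\hat e+\psi$. This is a critical point of $\mathcal E$ on $S\times X$, and $\|(f,\phi)\|_*\le C\epsilon\Lambda$. By (14) and (18),
$$\|f\|_\infty\le C\epsilon^{3/2}\Lambda,\qquad \|e\|_\infty+\|\psi\|\le C\epsilon\Lambda^2,\qquad \|\phi\|\le C\epsilon^{1/2}\Lambda. \tag{21}$$
Put $v=W+\phi$ and $u=\alpha\cdot(v\circ\Phi_f^{-1})$.

### Step 2. The function $u$ solves (1)

The space $X$ is defined by finitely many linear constraints. So there is a Lagrange multiplier $h\in S$ with
$$\partial_\phi\mathcal E(f,\phi)\,\chi=\int_Th\,W_x\,\chi\,dA\qquad\text{for all }\chi\in H^1(\Omega). \tag{22}$$
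Thus $u$ is a weak solution of the Neumann problem for $-\epsilon^2\Delta u+Vu-u_+^p$ with a smooth right-hand side. Since $u_+^p\in L^q$ for all $q<\infty$, elliptic regularity gives $u,v\in C^2(\bar\Omega)$.

We may therefore differentiate $v\circ\Phi_{f+\lambda h}^{-1}$ in $H^1$ at $\lambda=0$. The derivative is $\chi\circ\Phi_f^{-1}$, where $\chi=-\zeta hv_\tau/(1+\zeta'f)$. Hence, by (22),
$$0=\partial_f\mathcal E(f,\phi)\,h=\partial_\phi\mathcal E(f,\phi)\,\chi=-\frac1\epsilon\int_0^Lm\,h^2\Big(\int W_x^2\,dx-\int W_{xx}\,\phi\,dx\Big)dz .$$
By (8) and (21), the bracket is positive for every $z$. So $h=0$, and
$$\epsilon^2\Delta u-Vu+u_+^p=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega.$$

Testing with the negative part of $u$ gives $u\ge0$. Also $u\not\equiv0$, since $\|\phi\|<\|W\|$. The strong maximum principle and Hopf's lemma give $u>0$ on $\bar\Omega$.

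### Step 3. The profile

By (8) and (21), the function $u(\epsilon\,\cdot)$ is uniformly bounded in $L^{4p}$ on balls of radius $2$ in $\Omega/\epsilon$. The local $W^{2,4}$ estimates for the Neumann problem hold uniformly on the domains $\Omega/\epsilon$. They give $|u|+\epsilon|\nabla u|\le C$, and hence $|\phi|+\epsilon|\nabla\phi|\le C$.

Let $M=|\phi(y)|$ for some $y\in\bar\Omega$. Then $|\phi|\ge M/2$ on the part of $\Omega$ within distance $M\epsilon/C\le\epsilon$ of $y$. So, by (21),
$$M^4\le C\int_{\Omega\cap\{|y'-y|<\epsilon\}}\phi^2\,dA\le C\big(\|e\|_\infty+\|\psi\|\big)^2\le C\epsilon^2\Lambda^4 .$$
Moreover, $|W\circ\Phi_f^{-1}-W|\le C\|f\|_\infty/\epsilon$. Therefore
$$|u-\alpha W|\le C\epsilon^{1/2}\Lambda\qquad\text{in }\Omega. \tag{23}$$

On $N$ we have $\alpha=V_0^{1/(p-1)}+O(t)$ and $\tau=V_0^{1/2}t+O(t^2)$, and $\tau/t$ is bounded below by a positive constant. The exponential decay of $w$ and $w'$ then gives $|\alpha W-U_\epsilon|\le C\epsilon$ on $N$. This proves the first estimate in (3).

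Where $V_0^{1/2}|t|\le\frac14\epsilon|\log\epsilon|$, we have $U_\epsilon\ge\epsilon^{1/4}/C$. So $u/U_\epsilon=1+O(\epsilon^{1/4}\Lambda)$ there.

### Step 4. Exponential decay

Let $d_1$ equal $|\tau|$ near $\Gamma$ and be smooth and positive on $\bar\Omega\setminus\Gamma$. It is comparable to $\operatorname{dist}(\cdot,\Gamma)$. Let $d_2\ge0$ be smooth on $\bar\Omega$, with $d_2=0$ and $\partial_\nu d_2=-1$ on $\partial\Omega$.

By (23), there is a constant $R_0$ such that
$$\epsilon^2\frac{\Delta u}{u}=V-u^{p-1}\ge\tfrac12\min V\qquad\text{where }d_1>R_0\epsilon .$$
Fix $M_0>\sup|\nabla d_1|$ and put
$$\Psi=\exp\Big(\kappa\big(M_0e^{-d_2/\epsilon}-d_1/\epsilon\big)\Big).$$
Then $\partial_\nu\Psi>0$ on $\partial\Omega\setminus\Gamma$. For a small fixed $\kappa>0$, we also have
$$\epsilon^2\frac{\Delta\Psi}{\Psi}\le C(\kappa+\kappa^2)<\tfrac12\min V\qquad\text{in }\Omega\setminus\Gamma .$$

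Suppose that $u/\Psi$ attains its maximum over $\bar\Omega$ at a point where $d_1>R_0\epsilon$. This point is not on $\partial\Omega$, because $\partial_\nu(u/\Psi)<0$ there. It is not interior either, because $\Delta u/u\le\Delta\Psi/\Psi$ at an interior maximum.

So the maximum is attained where $d_1\le R_0\epsilon$, and there $u/\Psi\le C$. Hence $u\le C\Psi\le Ce^{-\kappa d_1/\epsilon}$ in $\Omega$. This is the second estimate in (3), and the theorem is proved. ∎

## References

[AMN] A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres. Part I, *Comm. Math. Phys.* 235 (2003), 427–466. Part II, *Indiana Univ. Math. J.* 53 (2004), 297–329.

[dPKW] M. del Pino, M. Kowalczyk, J. Wei, Concentration on curves for nonlinear Schrödinger equations, *Comm. Pure Appl. Math.* 60 (2007), 113–146.

[DWY1] L. Duan, S. Wei, J. Yang, Solutions with one dimensional concentration for a two dimensional Gross–Pitaevskii model with general potential, arXiv:2602.20554.

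[DWY2] L. Duan, S. Wei, J. Yang, Solutions with one dimensional concentration for a two dimensional Schrödinger model with general potential and involving mass subcritical and supercritical exponents, arXiv:2611.27498.

[MM] F. Mahmoudi, A. Malchiodi, Concentration on minimal submanifolds for a singularly perturbed Neumann problem, *Adv. Math.* 209 (2007); arXiv:math/0611558.

[MSY] F. Mahmoudi, F. Subiabre Sánchez, W. Yao, On the Ambrosetti–Malchiodi–Ni conjecture for general submanifolds, *J. Differential Equations* 258 (2015); arXiv:1405.6752.

[MaMo] A. Malchiodi, M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, *Comm. Pure Appl. Math.* 55 (2002), 1507–1568.

[P] F. Pacard, The role of minimal surfaces in the study of the Allen–Cahn equation, *Contemp. Math.* 570 (2012).

[PR] F. Pacard, M. Ritoré, From constant mean curvature hypersurfaces to the gradient theory of phase transitions, *J. Differential Geom.* 64 (2003), 359–423.

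[R] P. H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS 65, Amer. Math. Soc., 1986.

[S] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985), 685–696.

[SWY] S. Wei, J. Yang, On Ambrosetti–Malchiodi–Ni conjecture on two-dimensional smooth bounded domains: clustering concentration layers, *J. Funct. Anal.* 281 (2021).

[WWY] L. Wang, J. Wei, J. Yang, On Ambrosetti–Malchiodi–Ni conjecture for general hypersurfaces, *Comm. Partial Differential Equations* 36 (2011).

[WXY] S. Wei, B. Xu, J. Yang, On Ambrosetti–Malchiodi–Ni conjecture on two-dimensional smooth bounded domains, *Calc. Var. Partial Differential Equations* 57 (2018); arXiv:1603.07175.

[WY] J. Wei, J. Yang, Concentration on lines for a singularly perturbed Neumann problem in two-dimensional domains, *Indiana Univ. Math. J.* 56 (2007), 3025–3073.
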